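# A short proof of Fourier inversion on harmonic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas, Knieper and Peyerimhoff proved a Fourier inversion formula and a Plancherel theorem for harmonic manifolds of purely exponential volume growth. We give a short direct proof. The Fourier transform of $f$ is the leading coefficient at infinity of the resolvent applied to $f$, and computing the $L^2$ norm of that function in polar coordinates gives the spectral measure of $f$. The proof uses no radial inversion theorem, no hypergroups and no geometry of the boundary at infinity. A variant removes the growth hypothesis.

## 1. Introduction

Let $X$ be a complete, simply connected, noncompact harmonic manifold of dimension $n\ge2$. We use harmonicity in its standard form [Be, Ch. 6]: every exponential map $\exp_x$ is a diffeomorphism, and in polar coordinates about $x$ the volume element is
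$$A(r)\,dr\,d\theta_x(v).$$
Here $\theta_x$ is the rotation-invariant probability measure on the unit sphere of $T_xX$. The function $A(r)$, the area of a sphere of radius $r$, depends on neither $x$ nor $v$.

Put $2\rho=\lim_{r\to\infty}A'/A$ (see §2). The manifold has *purely exponential volume growth* if, for some $h>0$, the volume of a ball of radius $R>1$ lies between two positive multiples of $e^{hR}$.

Fix $o\in X$. Let $S$ be the unit sphere of $T_oX$, let $\theta=\theta_o$, and write $\gamma_v(r)=\exp_o(rv)$. The Busemann functions, and the Fourier transform of $f\in C_c^\infty(X)$, are
$$b_v(x)=\lim_{r\to\infty}\big(d(x,\gamma_v(r))-r\big),\qquad \tilde f(\lambda,v)=\int_X f(x)\,e^{-(\rho+i\lambda)b_v(x)}\,dx .$$

**Theorem 1** ([BKP, Theorems 1.1 and 1.2]). *Suppose that $X$ has purely exponential volume growth. Define $c$ and $C_0>0$ by (7) below, and put $d\nu=C_0|c(\lambda)|^{-2}\,d\lambda\,d\theta(v)$ on $(0,\infty)\times S$. Then for all $f,g\in C_c^\infty(X)$ and $x\in X$,*
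$$f(x)=\int \tilde f(\lambda,v)\,e^{(i\lambda-\rho)b_v(x)}\,d\nu,\qquad \int_X f\,\bar g\,dx=\int\tilde f\,\overline{\tilde g}\,d\nu .$$
*The integrals converge absolutely, and $f\mapsto\tilde f$ extends to an isometry of $L^2(X)$ into $L^2(\nu)$.*

In [BKP] the variable $v$ is replaced by $\xi=\gamma_v(\infty)\in\partial X$. This is only a change of notation: by definition $B_\xi=b_v$, and the visibility measure is the image of $\theta$. We check in §4 that $c$ is the $c$-function of [BKP].

### Previous work

Theorem 1 is due to Helgason [He] for symmetric spaces, to Astengo, Camporesi and Di Blasio [ACD] for Damek–Ricci spaces, and to Biswas [Bi] in negative curvature. To my knowledge, the only proof in the generality above is that of [BKP], which later work such as [Br] quotes. It first inverts the transform of radial functions about each point, and then changes the base point. It relies on six results:

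1. Knieper's theorem that $X$ is Gromov hyperbolic with Anosov geodesic flow [Kn].
2. The Knieper–Peyerimhoff formula for the Radon–Nikodym derivatives of visibility measures [KP].
3. Szabó's theorem on intersections of balls and spheres [Sz].
4. Nikolayevsky's theorem that $A$ is an exponential polynomial [Ni].
5. The Bloom–Xu inversion theorem for Chébli–Trimèche hypergroups [BX].
6. The low-dimensional classification of harmonic manifolds, because item 5 excludes $n=3$.

Itoh and Satoh avoid hypergroups for *radial* functions on harmonic Hadamard manifolds of hypergeometric type, where $A$ is explicit (see [IS]). Peyerimhoff and Samiou [PS] study the radial transforms with no growth assumption.

### What is new

The proof in §§2–3 uses none of items 1–6, and it quotes no eigenfunction expansion theorem. It defines the Fourier transform at one base point only and treats all dimensions together. Beyond basic analysis it needs three textbook facts:

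- the spectral theorem;
- weak eigenfunctions of $\Delta$ are smooth;
- on a complete manifold, $\Delta$ is self-adjoint on $\{u\in L^2:\Delta u\in L^2\}$, and $C_c^\infty$ is dense in this domain for the graph norm [St].

Sections 4 and 5 are complements. Section 4 identifies $c$ and gives short proofs of the other two theorems in the introduction of [BKP]. Section 5 proves inversion and Plancherel formulas with no growth hypothesis, which appears to be new.

Reading a Fourier transform off the asymptotics of a resolvent is a standard idea in stationary scattering theory. See [IK] for asymptotically hyperbolic manifolds and [CT] for a resolvent approach on trees. The observation here is that on a harmonic manifold the method needs almost no preparation. The resolvent kernel is a function of distance, so its angular asymptotics follow from the definition of $b_v$. The ODE techniques, and the test-function estimate in Step 5, are classical; compare [CL, Chs. 3 and 9].

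## 2. Preliminaries

Throughout we write
$$m=A'/A,\qquad H=-\Delta-\rho^2,\qquad s=\rho+i\lambda,\qquad E=\lambda^2+\rho^2=s(2\rho-s).$$
By the form of the volume element, $\Delta\, d(y,\cdot)=m(d(y,\cdot))$ away from $y$.

**Plane waves.** Let $b_v^r=d(\cdot,\gamma_v(r))-r$. By the triangle inequality, $|b_v^r(x)|\le d(o,x)$, and $b_v^r$ decreases to $b_v$. In particular $b_v(x)$ is a Borel function of $(v,x)$.

For $0<r<r'$, the functions $b_v^r-b_v^{r'}$ and $b_v^r+b_{-v}^r$ are nonnegative and vanish at $o$. Their Laplacians at $o$ are therefore nonnegative, so $m(r)\ge m(r')$ and $m(r)\ge0$. Thus $m$ decreases to a limit $2\rho\ge0$, and both $A$ and $Ae^{-2\rho r}$ are nondecreasing.

On $B(o,r)$ we have $\Delta e^{-sb_v^r}=\big(s^2-s\,m(r+b_v^r)\big)e^{-sb_v^r}$. Letting $r\to\infty$ gives, weakly and hence classically,
$$He^{-sb_v}=\lambda^2e^{-sb_v}\qquad(\lambda\in\mathbb C).\tag{1}$$

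**Spherical means.** For smooth $g$, let $M_yg(r)$ be the mean of $g$ over the sphere of radius $r$ about $y$. By the divergence theorem,
$$A(r)\,(M_yg)'(r)=\int_0^rA(t)\,M_y(\Delta g)(t)\,dt .\tag{2}$$
In particular $(M_yg)'(0)=0$.

**The radial equation.** Consider
$$(Au')'+EAu=0\quad\text{on }(0,\infty).\tag{3}$$
Let $\phi_\lambda$ be the unique continuous solution on $[0,\infty)$ of
$$\phi(r)=1-E\int_0^r\!\!\int_0^t\frac{A(t')}{A(t)}\,\phi(t')\,dt'\,dt .\tag{4}$$
Iteration converges because $A(t')\le A(t)$. The function $\phi_\lambda$ solves (3), with $\phi_\lambda(0)=1$ and $\phi_\lambda'(0)=0$. Both $\phi_\lambda$ and $\phi_\lambda'$ are entire in $\lambda^2$, and they are real when $\lambda^2$ is real.

**The growth hypothesis.** From here until §5, assume purely exponential volume growth. Since
$$r^{-1}\operatorname{vol}B(o,r)\le A(r)\le\operatorname{vol}B(o,r+1)$$
and $r^{-1}\log A(r)\to2\rho$, we have $h=2\rho$, and $Ae^{-2\rho r}$ is bounded. Its logarithmic derivative is $q:=m-2\rho\ge0$. Hence
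$$a:=\lim_{r\to\infty}A(r)e^{-2\rho r}\in(0,\infty),\qquad\int_1^\infty q\,dr<\infty.\tag{5}$$

## 3. Proof of Theorem 1

Let $\Lambda=\{\lambda\ne0:\operatorname{Im}\lambda\le0\}$.

### Step 1. The Jost solution

**Lemma 2.** *For $\lambda\in\Lambda$, equation (3) has a solution $\Psi_\lambda$ such that $\Psi_\lambda$ and $\Psi_\lambda'$ are continuous in $(\lambda,r)$ and holomorphic for $\operatorname{Im}\lambda<0$. Locally uniformly in $\lambda\in\Lambda$,*

(a) *$e^{sr}(\Psi_\lambda,\Psi_\lambda')\to(1,-s)$ as $r\to\infty$;*

(b) *$A\Psi_\lambda$ is bounded on $(0,1]$.*

*Proof.* For $Y=e^{sr}(u,u')^T$, equation (3) reads $Y'=(Q-q\Pi)Y$, where
$$Q=\begin{pmatrix}s&1\\-E&s-2\rho\end{pmatrix},\qquad \Pi=\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$
The matrix $Q$ annihilates $Y_0=(1,-s)^T$ and has trace $2i\lambda$. Therefore
$$e^{-tQ}=I+\frac{e^{-2i\lambda t}-1}{2i\lambda}\,Q,$$
which is bounded for $t\ge0$, locally uniformly on $\Lambda$. Solve
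$$Y(r)=Y_0+\int_r^\infty e^{-(t-r)Q}\,q(t)\,\Pi Y(t)\,dt$$
by iteration. The $j$-th term has norm at most $|Y_0|\,(C\int_r^\infty q)^j/j!$. By (5), the series gives a solution with the stated regularity and with property (a).

For (b), put $Z=(A\Psi_\lambda,A\Psi_\lambda')$. Then $Z_1'=mZ_1+Z_2$ and $Z_2'=-EZ_1$. Since $m\ge0$, we get $(|Z|^2)'\ge-(1+|E|)|Z|^2$. So $|Z(r)|^2\le e^{1+|E|}|Z(1)|^2$ for $r\le1$. ∎

The Wronskian of two solutions of (3) is independent of $r$. By (b),
$$w(\lambda):=A\,(\phi_\lambda'\Psi_\lambda-\phi_\lambda\Psi_\lambda')=-\lim_{r\to0}A\Psi_\lambda' .\tag{6}$$
The function $w$ is continuous on $\Lambda$ and holomorphic in its interior. It has no real zeros. Indeed, at a real zero $\Psi_\lambda$ would be a multiple of the real function $\phi_\lambda$, whereas $\Psi_\lambda'/\Psi_\lambda\to-s\notin\mathbb R$. Define
$$c(\lambda)=\frac{w(\lambda)}{2i\lambda a},\qquad C_0=\frac1{2\pi a}.\tag{7}$$

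### Step 2. The resolvent and its behaviour at infinity

Fix $f\in C_c^\infty(X)$, supported in $B(o,D)$, and put
$$u_\lambda(x)=\int_X\Psi_\lambda(d(x,y))\,f(y)\,dy .$$
By Lemma 2(b) and polar coordinates about $x$, the integral converges absolutely and is bounded on compact subsets of $\Lambda\times X$.

**Lemma 3.** (i) *$(H-\lambda^2)u_\lambda=w(\lambda)f$ in the sense of distributions.*

(ii) *The function $e^{sr}u_\lambda(\gamma_v(r))$ is bounded in $(r,v)$, locally uniformly in $\lambda\in\Lambda$. For each $\sigma>0$ and $v\in S$, it tends to $\tilde f(\sigma,v)$ as $(\lambda,r)\to(\sigma,\infty)$.*

*Proof.* (i) Let $g\in C_c^\infty(X)$ and $G=M_yg$. By (2), (3), (6) and Lemma 2(b),
$$\begin{aligned}\int_X\Psi_\lambda(d(x,y))\,(H-\lambda^2)g(x)\,dx&=-\int_0^\infty\Psi_\lambda\big((AG')'+EAG\big)\,dr\\&=\Big[A\,(G\Psi_\lambda'-G'\Psi_\lambda)\Big]_0^\infty=w(\lambda)g(y).\end{aligned}$$
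Multiply by $f(y)$ and integrate over $y$.

(ii) We already have boundedness for $r\le D+1$. For larger $r$, write $\Psi_\lambda(t)=e^{-st}\chi_\lambda(t)$. Since $d(\gamma_v(r),y)=r+b_v^r(y)$,
$$e^{sr}u_\lambda(\gamma_v(r))=\int_Xe^{-sb_v^r(y)}\,\chi_\lambda\big(r+b_v^r(y)\big)\,f(y)\,dy .$$
On the support of $f$ we have $|b_v^r|\le D$ and $b_v^r\to b_v$. By Lemma 2(a), $\chi_\lambda$ is bounded on $[1,\infty)$ and tends to $1$, locally uniformly in $\lambda$. This gives the bound, and dominated convergence gives the limit. ∎

### Step 3. The spectral measure on $(0,\infty)$

Let $\mu$ be the spectral measure of $H$ for the vector $f$. Its total mass is $\|f\|^2$. Put
$$N(\sigma)=\int_S|\tilde f(\sigma,v)|^2\,d\theta(v).$$
Fix $\sigma>0$, and let $\lambda=\alpha-i\tau\to\sigma$ with $\alpha,\tau>0$. By (5) and Lemma 3(ii), the function
$$F(\lambda,r)=A(r)e^{-2\rho r}\int_S\big|e^{sr}u_\lambda(\gamma_v(r))\big|^2\,d\theta(v)$$
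is bounded, and it tends to $aN(\sigma)$ as $(\lambda,r)\to(\sigma,\infty)$. Since $\operatorname{Re}s=\rho+\tau$, polar coordinates about $o$ and dominated convergence give
$$2\tau\|u_\lambda\|^2=\int_0^\infty2\tau e^{-2\tau r}F(\lambda,r)\,dr=\int_0^\infty e^{-t}F\Big(\lambda,\frac t{2\tau}\Big)\,dt\longrightarrow aN(\sigma).$$
In particular $u_\lambda\in L^2$, so Lemma 3(i) gives $u_\lambda=w(\lambda)(H-\lambda^2)^{-1}f$.

Write $\lambda^2=t-i\varepsilon$, so that $\varepsilon=2\alpha\tau$. By the spectral theorem, the Poisson integral of $\mu$ is
$$P(t,\varepsilon):=\frac1\pi\int\frac{\varepsilon\,d\mu(t')}{(t'-t)^2+\varepsilon^2}=\frac\varepsilon\pi\big\|(H-\lambda^2)^{-1}f\big\|^2 .$$
Since $w(\sigma)\neq0$, it follows that
$$P(t,\varepsilon)=\frac{\varepsilon\|u_\lambda\|^2}{\pi|w(\lambda)|^2}\longrightarrow\frac{\sigma a\,N(\sigma)}{\pi|w(\sigma)|^2}\qquad\text{as }(t,\varepsilon)\to(\sigma^2,0^+).\tag{8}$$

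This joint limit exists for every $\sigma>0$, so $P(\cdot,\varepsilon)$ converges locally uniformly on $(0,\infty)$ as $\varepsilon\to0$. Also $P(t,\varepsilon)\,dt\to\mu$ weakly, because the Poisson kernel is an approximate identity. Hence on $(0,\infty)$ the measure $\mu$ is absolutely continuous, and its density at $t=\sigma^2$ is the limit in (8). Substituting $dt=2\sigma\,d\sigma$ and using (7),
$$\mu\big((0,\infty)\big)=\int_0^\infty\frac{2\sigma^2a}{\pi|w(\sigma)|^2}\,N(\sigma)\,d\sigma=\int|\tilde f|^2\,d\nu.\tag{9}$$

### Step 4. The Plancherel formula

Fix $v\in S$ and put $\psi=e^{-\rho b_v}>0$. By (1), $H\psi=0$. Thus $Hg=-\psi^{-1}\operatorname{div}\big(\psi^2\nabla(g/\psi)\big)$, and
$$\langle Hg,g\rangle=\int_X\psi^2\,|\nabla(g/\psi)|^2\,dx\qquad(g\in C_c^\infty(X)).$$
So $H\ge0$.

Suppose that $u\in L^2$ and $Hu=0$. Approximating $u$ by test functions in the graph norm gives $\nabla(u/\psi)=0$, so $u$ is a multiple of $\psi$. But $\|\psi\|^2\ge\int_0^\infty Ae^{-2\rho r}\,dr=\infty$, so $u=0$.

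Therefore $\mu((-\infty,0])=0$, and (9) says
$$\|f\|^2=\int|\tilde f|^2\,d\nu .\tag{10}$$
Polarization gives the Plancherel formula, and density of $C_c^\infty(X)$ gives the isometry.

### Step 5. The inversion formula

We first show that $\tilde f\in L^1(\nu)$. For $T\ge1$, rescaling a bump function in normal coordinates gives $g\in C_c^\infty(B(o,1/T))$ with $\int g=1$ and $0\le g\le CT^n$. On its support $|b_v|\le1/T$. Hence $\operatorname{Re}\tilde g(\lambda,v)\ge e^{-\rho}\cos1$ for $0<\lambda\le T$. Applying (10) to $g$ gives
$$\nu\big((0,T]\times S\big)\le C'T^n .$$
By (1), the transform of $(1+H)^jf$ is $(1+\lambda^2)^j\tilde f$. Thus $|\tilde f(\lambda,v)|\le C_j(1+\lambda^2)^{-j}$ for every $j$, uniformly for $\lambda>0$ and $v\in S$. The two estimates show that $\tilde f\in L^1(\nu)$.

Consequently the integral
$$f_1(x)=\int\tilde f(\lambda,v)\,e^{(i\lambda-\rho)b_v(x)}\,d\nu$$
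converges absolutely and defines a continuous function. For every $g\in C_c^\infty(X)$, Fubini's theorem and the Plancherel formula give
$$\int_Xf_1\,\bar g\,dx=\int\tilde f\,\overline{\tilde g}\,d\nu=\int_Xf\,\bar g\,dx .$$
So $f_1=f$ everywhere. This completes the proof of Theorem 1. ∎

*Example.* On real hyperbolic 3-space, $A=4\pi\sinh^2r$, $a=\pi$ and $\Psi_\lambda=e^{-i\lambda r}/(2\sinh r)$. Hence $w=2\pi$ and $c=1/(i\lambda)$. We recover the familiar density $C_0|c|^{-2}=\lambda^2/(2\pi^2)$.

## 4. The $c$-function and the Kunze–Stein inequality

**Identification of $c$.** For real $\lambda\ne0$, Lemma 2(a) and (5) give $A(\Psi_{-\lambda}'\Psi_\lambda-\Psi_{-\lambda}\Psi_\lambda')=2i\lambda a$. Together with (6) and (7), this yields
$$\phi_\lambda=c(\lambda)\Psi_{-\lambda}+c(-\lambda)\Psi_\lambda,\qquad\Psi_{\mp\lambda}\sim e^{(\pm i\lambda-\rho)r}.$$
This is the relation that defines the $c$-function in [BKP].

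For $\operatorname{Im}\lambda<0$ and large $r$ we have
$$(\phi_\lambda/\Psi_\lambda)'=\frac{w(\lambda)}{A\Psi_\lambda^2}=\big(2i\lambda c(\lambda)+o(1)\big)e^{2i\lambda r}.$$
The exponential grows, so integration gives
$$c(\lambda)=\lim_{r\to\infty}e^{(\rho-i\lambda)r}\phi_\lambda(r).\tag{11}$$
Thus the two $c$-functions agree on all of $\Lambda$. Values in the upper half-plane enter none of the formulas.

We also need the mean value property, which follows from (1), (2) and uniqueness in (4):
$$M_x\big(e^{(i\lambda-\rho)b_v}\big)(r)=e^{(i\lambda-\rho)b_v(x)}\,\phi_\lambda(r).\tag{12}$$

The quantity $\frac12\big(t+r-d(\gamma_v(t),\gamma_{v'}(r))\big)$ is nondecreasing in $t$ and in $r$. Its limit $(v|v')\in[0,\infty]$ is the Gromov product at $o$.

**Proposition 4** ([BKP, Theorem 1.3]). *For $\operatorname{Im}\lambda<0$, any base point $o$ and any $v\in S$,*
$$c(\lambda)=\int_Se^{2(\rho-i\lambda)(v|v')}\,d\theta(v').$$

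*Proof.* The functions $g_r(v')=\frac12\big(r-b_v(\gamma_{v'}(r))\big)\ge0$ increase to $(v|v')$. By (11) and (12),
$$c(\lambda)=\lim_{r\to\infty}\int_Se^{2(\rho-i\lambda)g_r}\,d\theta .$$
Take $\lambda=-i\tau$ with $0<\tau<\rho$. Monotone convergence shows that $e^{2(\rho-\tau)(v|\cdot)}$ is integrable. In particular $(v|\cdot)$ is finite almost everywhere.

For general $\lambda$ with $\operatorname{Im}\lambda=-\tau<0$, the integrand is bounded by $e^{2(\rho-\tau)(v|\cdot)}$ if $\tau<\rho$, and by $1$ otherwise. Dominated convergence finishes the proof. ∎

**Proposition 5** ([BKP, Theorem 1.4]). *Let $1\le p<2$ and $k\in L^p(A\,dr)$. The operator with kernel $k(d(x,y))$ is bounded on $L^2(X)$, with norm at most $C_p\|k\|_p$.*

*Proof.* We use the idea of Herz's majorization principle [Hz]. With $\psi=e^{-\rho b_v}$, (12) gives
$$\int_X|k(d(x,y))|\,\psi(y)\,dy=\psi(x)\int_0^\infty|k|\,\phi_0\,A\,dr .$$
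By Schur's test and Hölder's inequality, the operator norm is at most $\|k\|_p\|\phi_0\|_{p'}$, where $p'>2$ is the conjugate exponent. By (12), Cauchy–Schwarz and (11),
$$0<\phi_0\le(\phi_{i\tau}\phi_{-i\tau})^{1/2}=\phi_{-i\tau}=O\big(e^{(\tau-\rho)r}\big)$$
for every $\tau>0$. Taking $\tau$ small gives $\phi_0\in L^{p'}(A\,dr)$. ∎

## 5. Removing the growth hypothesis

**Theorem 6.** *Let $X$ be any complete, simply connected, noncompact harmonic manifold. For $\lambda>0$, the limit*
$$L(\lambda)=\lim_{r\to\infty}A(r)\,\big|\phi_\lambda'(r)+(\rho+i\lambda)\phi_\lambda(r)\big|^2$$
*exists and lies in $(0,\infty)$. The conclusions of Theorem 1 hold with*
$$d\nu=\frac{2\lambda^2}{\pi L(\lambda)}\,d\lambda\,d\theta(v).$$

The only known examples that Theorem 1 does not cover are the Euclidean spaces. The point of Theorem 6 is that it holds whether or not others exist.

*Proof.* Steps 4 and 5 do not use (5), so it suffices to prove that $L$ exists and that $\mu((0,\infty))=\int|\tilde f|^2d\nu$. In place of the integrability of $q$ we use that of $m'$ at infinity, which holds because $m$ is monotone. Let $\lambda=\alpha-i\tau$ range over a rectangle
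$$U=\{\alpha_0\le\alpha\le\alpha_1,\ 0\le\tau\le\alpha_0/2\},$$
where $0<\alpha_0<\alpha_1$ are arbitrary.

*A substitute for Lemma 2(a).* For $r\ge r_0$, with $r_0$ large, put
$$\kappa=\sqrt{E-m^2/4}\quad\text{(principal branch)},\qquad z=m/2+i\kappa .$$
Then $z^2-mz+E=0$ and $\operatorname{Im}\kappa\le0$. Uniformly on $U$, $\kappa$ is bounded away from $0$, $z\to s$, and $|\kappa'|+|z'|\le C|m'|$.

The Liouville–Green substitution $\Psi_\lambda=\eta\exp(-\int_{r_0}^rz)$ turns (3) into $\eta''-2i\kappa\eta'=z'\eta$. This equation holds for any bounded solution of
$$\eta(r)=1+\int_r^\infty K(r,t)\,z'(t)\,\eta(t)\,dt,$$
where
$$K(r,t)=\int_r^te(\xi,t)\,d\xi,\qquad e(\xi,t)=\exp\Big(-2i\int_\xi^t\kappa\Big).$$
We have $|e|\le1$ and $e=\partial_\xi e/(2i\kappa(\xi))$, so an integration by parts shows that $K$ is bounded. Iteration, as in Lemma 2, gives a solution continuous in $\lambda$, with $\eta\to1$ and
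$$\eta'(r)=-\int_r^\infty e(r,t)\,z'(t)\,\eta(t)\,dt\to0$$
uniformly on $U$. Extend $\Psi_\lambda$ to $(0,\infty)$ by (3). Then
$$\Psi_\lambda'/\Psi_\lambda\to-s\quad\text{as }r\to\infty,\text{ uniformly on }U.\tag{13}$$

Define $w$ and $u_\lambda$ as before. Lemma 2(b), formula (6), the continuity of $w$, its nonvanishing at real points, and Lemma 3(i) hold with the same proofs.

*Behaviour at infinity.* Fix $\sigma\in(\alpha_0,\alpha_1)$. By (13), $\Psi_\lambda(r+t)/\Psi_\lambda(r)\to e^{-st}$ uniformly for $|t|\le D$ and $\lambda\in U$. As in Lemma 3(ii), the quotient $u_\lambda(\gamma_v(r))/\Psi_\lambda(r)$ is therefore uniformly bounded for large $r$, and
$$|\Psi_\lambda(r)|^{-2}\int_S|u_\lambda(\gamma_v(r))|^2\,d\theta(v)\to N(\sigma)\quad\text{as }(\lambda,r)\to(\sigma,\infty).\tag{14}$$

*The radial integral.* Put $J_\lambda=-A\operatorname{Im}\big(\overline{\Psi_\lambda}\,\Psi_\lambda'\big)$ and $\varepsilon=2\alpha\tau$. By (3) and (13),
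$$J_\lambda'=-\varepsilon A|\Psi_\lambda|^2,\qquad J_\lambda=(\alpha+o(1))\,A|\Psi_\lambda|^2,\qquad\big(\log(A|\Psi_\lambda|^2)\big)'\to-2\tau .$$
So $J_\sigma$ is a positive constant, and $A|\Psi_\sigma|^2\to J_\sigma/\sigma$.

For $\tau>0$, the function $A|\Psi_\lambda|^2$ decays exponentially. Hence $u_\lambda\in L^2$, and for every fixed $R>0$,
$$\varepsilon\int_R^\infty A|\Psi_\lambda|^2\,dr=J_\lambda(R)\to J_\sigma,\qquad\varepsilon\int_{B(o,R)}|u_\lambda|^2\,dx\to0\qquad(\lambda\to\sigma).$$
Taking $R$ large and using (14), we obtain $\varepsilon\|u_\lambda\|^2\to J_\sigma N(\sigma)$. Thus (8) holds with $J_\sigma$ in place of $\sigma a$.

*The density.* For large $r$, (6) gives
$$|w(\sigma)|^2=A|\Psi_\sigma|^2\cdot A\,\big|\phi_\sigma'-\phi_\sigma\Psi_\sigma'/\Psi_\sigma\big|^2 .$$
Since $\phi_\sigma$ is real, $\sigma|\phi_\sigma|\le|\phi_\sigma'+(\rho+i\sigma)\phi_\sigma|$. By (13), replacing $\Psi_\sigma'/\Psi_\sigma$ with $-(\rho+i\sigma)$ therefore changes the right side by a factor $1+o(1)$. So $L(\sigma)$ exists and equals $\sigma|w(\sigma)|^2/J_\sigma\in(0,\infty)$.

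The density of $\mu$ at $t=\sigma^2$ is thus $\sigma N(\sigma)/(\pi L(\sigma))$ for every $\sigma>0$. Substituting $dt=2\sigma\,d\sigma$ gives $\mu((0,\infty))=\int|\tilde f|^2\,d\nu$, as required. ∎
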